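\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,dsfont,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\ind}{\mathds{1}}
\newcommand{\SVM}{\mathsf{SVM}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Twisted sums with Tsirelson's space]{Trivial twisted sums of reflexive spaces\\ and stability of vector measures}
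\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Tsirelson's original space $T^\ast$ is complemented in every superspace for which the quotient is superreflexive. In particular, $\Ext(\ell_2,T^\ast)=0=\Ext(T,\ell_2)$, so there are pairs of infinite-dimensional reflexive spaces all of whose twisted sums are trivial. We also extend the Kalton--Roberts theorem to set functions with values in the space of $\alpha$-H\"older functions on an arbitrary metric space, for $\alpha<1/2$. This yields finite-dimensional spaces with bounded stability constants and unbounded projection constants.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Whether a nearly additive map must lie near an additive one depends on the geometry of its domain and of its range. For homogeneous maps between Banach spaces, this is the question whether $\Ext(W,X)=0$, that is, whether every exact sequence of Banach spaces
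$$0\longrightarrow X\longrightarrow Z\longrightarrow W\longrightarrow 0$$
splits. For set functions the relevant notion was introduced by Kochanek \cite{Ko}.

\begin{definition}
Let $X$ be a Banach space and $\F$ a set algebra. A map $\nu\colon\F\to X$ is {\it $1$-additive} if $\n{\nu(A\cup B)-\nu(A)-\nu(B)}\leq1$ for all disjoint $A,B\in\F$. Let $v(X)$ be the infimum of those $v$ such that every $1$-additive map, on any set algebra, is within uniform distance $v$ of a finitely additive one. The space $X$ has the {\it $\SVM$ property} if $v(X)<\infty$.
\end{definition}

\begin{theorem}[Kalton \& Roberts \cite{KR}]\label{KR}
There is a constant $K<45$ such that every real-valued $1$-additive set function is within uniform distance $K$ of a finitely additive one.
\end{theorem}

Better values of $K$ can be found in \cite{HK}. For a space $X$ complemented in its bidual, the $\SVM$ property is equivalent to $\Ext(c_0,X)=0$ \cite[Theorem 8.2]{Ko}.

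The classical theorems on the vanishing of $\Ext$ require one of the two spaces to be close to $\ell_1$, $c_0$ or $\ell_\infty$. This is so for the lifting principle of Lindenstrauss, for Sobczyk's theorem, and for the results on $C(K)$-spaces in \cite{JZ} and \cite{CCKY}. Away from these spaces, non-trivial twisted sums abound. They exist for two Hilbert spaces \cite{ELP,KP}. Since infinite-dimensional superreflexive spaces contain uniformly complemented $\ell_2^n$'s, they exist for any two such spaces as well (cf. \cite{CC}). The problems that close \cite{Ko} ask whether this pattern is a law. Must a space with the $\SVM$ property be injective? Does every infinite-dimensional reflexive space have a non-trivial twisted sum with $c_0$?

Our main result shows that reflexivity does not force twisting, even when both spaces are reflexive. We write $T$ for the Tsirelson space in the form of Figiel and Johnson, so that $T^\ast$ is the space originally constructed by Tsirelson. Both are reflexive and have unconditional bases \cite{CS}.

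\begin{theorem}\label{A}
For every superreflexive Banach space $W$ we have
$$\Ext(W,T^\ast)=0\quad\mbox{and}\quad\Ext(T,W)=0.$$
Moreover, if $f\colon W\to T^\ast$ is homogeneous and
$$\n{f(u+w)-f(u)-f(w)}\leq\n{u}+\n{w}\quad\mbox{for }u,w\in W,$$
then there are a linear map $L\colon W\to T^\ast$ and $C<\infty$ such that $\n{f(w)-Lw}\leq C\n{w}$ for $w\in W$.
\end{theorem}

We know of no earlier pair of infinite-dimensional reflexive spaces with $\Ext=0$. The condition $\Ext(Y,\ell_2)=0$ was studied by Kalton and Pe\l czy\'nski \cite{KPe}, who related it to Grothendieck's theorem and showed that it forces $Y$ to have finite cotype. The infinite-dimensional examples previously known to us all contain $\ell_1$. Theorem \ref{A} supplies a reflexive one with an unconditional basis. The closest earlier result is the equality $\Ext(T,C(\omega^\omega))=0$ of Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY}, where the subspace is an $\mathscr{L}_\infty$-space.

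Our second result concerns set functions. For a metric space $(M,d)$ with a base point $o$, let $\Lambda^\alpha(M)$ be the space of functions $F\colon M\to\R$ with $F(o)=0$, normed by $\sup_{x\neq y}|F(x)-F(y)|/d(x,y)^\alpha$. We write $\lambda(E)$ for the projection constant of $E$.

\begin{theorem}\label{B}
For every $0<\alpha<1/2$ there are constants $V_\alpha<\infty$ and $c_\alpha>0$ such that:
\begin{itemize}
\item[{\rm (i)}] $v(\Lambda^\alpha(M))\leq V_\alpha$ for every metric space $M$;
\item[{\rm (ii)}] for infinitely many $n$ there is an $n$-dimensional space $E_n$ with $v(E_n)\leq V_\alpha$ and $\lambda(E_n)\geq c_\alpha(\log n)^\alpha$.
\end{itemize}
\end{theorem}

Thus stability does not control injectivity even in finite dimensions. We do not decide whether an infinite-dimensional reflexive space can have the $\SVM$ property. Theorem \ref{A} settles the analogous question in which $c_0$ is replaced by any infinite-dimensional superreflexive space.

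Section 2 recalls the results that we quote. In Section 3 we prove Theorem \ref{A} for a class of sequence spaces containing $T^\ast$, and derive extension and lifting theorems from it. Section 4 contains an approximation theorem for $\ell_1$-valued functions of two variables. In Section 5 we use it to prove Theorem \ref{B} and to lift H\"older maps through quotient maps with kernel $L_1$. Section 6 lists some problems.

All spaces are real, operators are bounded and linear, and $B_W$ is the closed unit ball of $W$. Intervals such as $(m,n]$ consist of integers when they index a sequence.

\section{Background on twisted sums}
\noindent
A homogeneous map $f\colon W\to X$ is {\it zero-linear} if, for some constant $C$ and all finite families in $W$,
$$\Bigl\|f\Bigl(\sum_jw_j\Bigr)-\sum_jf(w_j)\Bigr\|\leq C\sum_j\n{w_j}.$$
The least such $C$ is denoted $Z(f)$. If the inequality is required only for two summands, $f$ is {\it quasi-linear}. We say that $f$ is {\it trivial} if $\sup_{w\in B_W}\n{f(w)-Lw}<\infty$ for some linear, possibly discontinuous, map $L\colon W\to X$.

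We shall use the following known facts; (i) and (iii) are also recalled in \cite{Ko}.

\begin{theorem}\label{facts}
Let $W$, $X$ and $Y$ be Banach spaces.
\begin{itemize}
\item[{\rm (i)}] {\rm (\cite{Ka,CC})} $\Ext(W,X)=0$ if and only if every zero-linear map $W\to X$ is trivial.
\item[{\rm (ii)}] {\rm (Kalton \cite{Ka})} If $W$ is superreflexive, every quasi-linear map $W\to X$ is zero-linear.
\item[{\rm (iii)}] {\rm (\cite{JJY})} $\Ext(W,Y^\ast)=0$ if and only if $\Ext(Y,W^\ast)=0$.
\item[{\rm (iv)}] {\rm (Pisier \cite{Pi})} A superreflexive space $W$ has an equivalent norm such that, for some $c>0$ and $q\geq2$,
\begin{equation}\label{uc}
\Bigl\|\frac{u+w}{2}\Bigr\|\leq1-c\n{u-w}^q\quad\mbox{for }u,w\in B_W.
\end{equation}
\end{itemize}
\end{theorem}

The only special property of $T$ that we need follows from the equivalence of its norm with the so-called modified Tsirelson norm. Below, $Ey$ denotes the restriction of a sequence $y$ to a set $E\subset\N$.

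\begin{theorem}[Casazza \& Odell \cite{CO}; see {\cite[Chapter V]{CS}}]\label{CO}
There is $D<\infty$ such that $\sum_{j=1}^m\n{E_jy}_T\leq D\n{y}_T$ for every $m$, every $y\in T$ and all pairwise disjoint sets $E_1,\ldots,E_m\subset(m,\infty)$.
\end{theorem}

Finally, we record the scalar case, which is a form of the Hahn--Banach theorem.

\begin{lemma}\label{scalar}
If $\varphi\colon W\to\R$ is zero-linear and $Z(\varphi)\leq1$, then there is a linear $\ell\colon W\to\R$ with $|\varphi(w)-\ell(w)|\leq\n{w}$ for $w\in W$.
\end{lemma}
\begin{proof}
Put $p(w)=\inf\bigl\{\sum_j(\varphi(w_j)+\n{w_j})\colon w=\sum_jw_j\bigr\}$. Then $p$ is sublinear and $\varphi(w)\leq p(w)\leq\varphi(w)+\n{w}$. Take a linear $\ell\leq p$ and apply the upper bound to $w$ and $-w$.
\end{proof}

\section{Twisted sums with Tsirelson's space}
\noindent
Throughout this section $X$ is a Banach space with a normalised $1$-unconditional basis, regarded as a space of sequences. We assume that there is $D\geq1$ with
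\begin{equation}\label{star}
\Bigl\|\max_{j\leq m}|x_j|\Bigr\|\leq D\max_{j\leq m}\n{x_j}\quad\mbox{whenever }x_1,\ldots,x_m\in X\mbox{ are supported in }(m,\infty).
\end{equation}
The space $T^\ast$ has this property. Indeed, $\max_j|x_j|=\sum_jE_j|x_j|$ for suitable disjoint sets $E_j\subset(m,\infty)$, so \eqref{star} follows from Theorem \ref{CO} by duality.

\begin{theorem}\label{main}
Suppose that $X$ satisfies \eqref{star} and that its basis is boundedly complete. Let $W$ satisfy \eqref{uc}. Then for every zero-linear map $f\colon W\to X$ there is a linear map $L\colon W\to X$ such that
$$\n{f(w)-Lw}\leq C\,Z(f)\n{w}\quad\mbox{for }w\in W,$$
where $C$ depends only on $D$, $c$ and $q$.
\end{theorem}

As in the usual proofs of Sobczyk's theorem, we choose the coordinates of $L$ one after another, so that each is as accurate as possible on a growing finite subset of $W$. The finite sets are chosen adaptively. We sort the points of $B_W$ according to the errors made so far and add one central point from each class. Uniform convexity will show that, as the classes containing a given point shrink, their centres move appreciably only a bounded number of times.

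We start with three lemmas. Put $\gamma(m)=1+D+D\lceil\log_2m\rceil$.

\begin{lemma}\label{max}
We have $\n{\ind_{(n,2^n]}}\leq D^2$ for every $n$. For all $x_1,\ldots,x_m\in X$,
$$\Bigl\|\max_{j\leq m}|x_j|\Bigr\|\leq\gamma(m)\max_{j\leq m}\n{x_j}.$$
\end{lemma}
\begin{proof}
By \eqref{star}, $\n{\ind_{(k,2k]}}\leq D$ for every $k$. The interval $(n,2^n]$ is covered by the $n$ intervals $(2^jn,2^{j+1}n]$, $0\leq j<n$. Another application of \eqref{star} gives the first assertion.

Now let $\n{x_j}\leq1$ for all $j$. The restriction of $\max_j|x_j|$ to $(m,\infty)$ has norm at most $D$. Its restriction to $[1,m]$ is dominated by $\ind_{[1,m]}$, whose norm is at most $1+D\lceil\log_2m\rceil$.
\end{proof}

Call a set $N\subset B_W$ {\it thick} if every bounded functional $h$ on $\spn N$ satisfies $\n{h}\leq2\sup_N|h|$. This holds whenever $N$ contains a $\frac12$-net of the unit ball of its span. The next lemma combines approximations on nested sets into a single one.

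\begin{lemma}\label{nested}
Let $N_1\subset\ldots\subset N_s\subset B_W$ be thick sets, let $\varphi\colon B_W\to\R$, and let $0\leq\delta_1\leq\ldots\leq\delta_s$. Suppose that for each $j$ there is $\ell_j\in W^\ast$ with $\sup_{N_j}|\varphi-\ell_j|\leq\delta_j$. Then there is $\ell\in W^\ast$ such that
$$\sup_{N_s}|\varphi-\ell|\leq6\delta_s\quad\mbox{and}\quad\sup_{N_j}|\varphi-\ell|\leq24\delta_j\ \mbox{ for }j\leq s.$$
\end{lemma}
\begin{proof}
We use induction on $s$. If $\delta_j>\delta_s/4$ for all $j<s$, take $\ell=\ell_s$.

Otherwise, let $p<s$ be the largest index with $\delta_p\leq\delta_s/4$, and let $\ell'$ be given by the inductive hypothesis for $N_1,\ldots,N_p$. On $N_p$ we have $|\ell'-\ell_s|\leq6\delta_p+\delta_s\leq\frac52\delta_s$. Hence the restriction of $\ell'-\ell_s$ to $\spn N_p$ extends to some $h\in W^\ast$ with $\n{h}\leq5\delta_s$. Put $\ell=\ell_s+h$.

Since $\ell=\ell'$ on $N_p$, the estimates hold for $j\leq p$. On $N_s$ we have $|\varphi-\ell|\leq6\delta_s$, and $6\delta_s\leq24\delta_j$ for $j>p$.
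\end{proof}

It is convenient to consider homogeneous maps $\varphi=(\varphi_i)\colon W\to\R^\N$ that need not take values in $X$, but satisfy
\begin{equation}\label{defect}
\varphi\Bigl(\sum_jw_j\Bigr)-\sum_j\varphi(w_j)\in X,\qquad\Bigl\|\varphi\Bigl(\sum_jw_j\Bigr)-\sum_j\varphi(w_j)\Bigr\|\leq\sum_j\n{w_j}
\end{equation}
for all finite families in $W$. This condition is unaffected by adding a linear map $W\to\R^\N$. For such a map $\varphi$ and a finite set $N\subset B_W$, define a sequence $\delta_N$ by
$$\delta_N(i)=\min_{\ell\in W^\ast}\,\max_{w\in N}|\varphi_i(w)-\ell(w)|.$$

\begin{lemma}\label{tail}
The restriction of $\delta_N$ to $(3^{|N|},\infty)$ belongs to $X$ and has norm at most $D$.
\end{lemma}
\begin{proof}
Consider the symmetric polytope
$$P=\Bigl\{t\in\R^N\colon\sum_{w\in N}t_ww=0,\ \sum_{w\in N}|t_w|\leq1\Bigr\}.$$
By duality in $\ell_\infty(N)$ we have $\delta_N(i)=\max_{t\in P}|\sum_wt_w\varphi_i(w)|$, and it suffices to take the maximum over the extreme points of $P$.

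There are at most $3^{|N|}$ of these. Indeed, if $P\neq\{0\}$, all extreme points have $\ell_1$-norm $1$. If two distinct ones, $t$ and $t'$, had the same pattern of signs and zeros, then $t\pm\sigma(t'-t)$ would belong to $P$ for small $\sigma>0$, which is impossible.

For $t\in P$, condition \eqref{defect} shows that $\sum_wt_w\varphi(w)\in B_X$. So $\delta_N$ is the pointwise maximum of the moduli of at most $3^{|N|}$ elements of $B_X$, and \eqref{star} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $Z(f)=1$. By Lemma \ref{scalar}, we can subtract from each coordinate of $f$ a linear functional and obtain a map $\varphi\colon W\to\R^\N$ satisfying \eqref{defect} and
$$|\varphi_i(w)|\leq\n{w}\quad\mbox{for }i\in\N,\ w\in W.$$
We shall choose $\ell_i\in W^\ast$ and estimate the map $e=(e_i)$, where $e_i=\varphi_i-\ell_i$. Whatever the choice, $e$ satisfies \eqref{defect}.

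For $0<\e<1$ put $\eta=c\e^q/2$ and $m=\lceil2/\eta\rceil+2$. Since $\gamma(m)=O(\log(1/\e))$ as $\e\to0$, we may fix $\e$, depending only on $D$, $c$ and $q$, such that
\begin{equation}\label{eps}
\e\gamma(m)\leq\tfrac12.
\end{equation}

Let $n_0=16$ and $n_{j+1}=2^{n_j}$. We divide the intervals $(n_j,n_{j+1}]$ into five families according to the residue of $j$ modulo $5$, and treat each family separately. Fix one of them, and list it in increasing order as $J_k=(a_k,b_k]$, $k\geq1$. Then
\begin{equation}\label{gap}
b_k=2^{a_k},\qquad a_{k+1}=2^{2^{2^{2^{b_k}}}}.
\end{equation}
Write $H_k=J_1\cup\ldots\cup J_k$ and $H_0=\varnothing$.

\medskip\noindent
{\it Step 1: The construction.} We define, recursively, finite thick sets $N_1\subset N_2\subset\ldots\subset B_W$ with $3^{|N_k|}\leq a_k$, together with the functionals $\ell_i$ for $i\in J_k$. Start with $N_1=\{0\}$.

Suppose that $N_1,\ldots,N_k$ and the $\ell_i$ for $i\in H_{k-1}$ have been chosen. For $i\in J_k$, apply Lemma \ref{nested} to the function $\varphi_i$, the sets $N_1,\ldots,N_k,B_W$ and the numbers $\delta_{N_1}(i)\leq\ldots\leq\delta_{N_k}(i)\leq1$. For the last set the zero functional satisfies the hypothesis. We obtain $\ell_i\in W^\ast$ such that
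\begin{equation}\label{choice}
\sup_{B_W}|e_i|\leq6\quad\mbox{and}\quad\max_{N_j}|e_i|\leq24\delta_{N_j}(i)\ \mbox{ for }j\leq k.
\end{equation}

Say that $w,w'\in B_W$ belong to the same {\it class of order $k$} if
$$\lfloor2^ie_i(w)\rfloor=\lfloor2^ie_i(w')\rfloor\quad\mbox{for all }i\in H_k.$$
For each such class $\Ca$, let $\rho(\Ca)=\inf\{\n{u}\colon u\in\conv\Ca\}$. Choose a {\it centre} $u(\Ca)\in\conv\Ca$ with $\n{u(\Ca)}\leq\rho(\Ca)+\eta$. To form $N_{k+1}$, add all these centres to $N_k$, and then add a $\frac12$-net of the unit ball of the span of the resulting set.

Let us check the size of $N_{k+1}$, writing $b=b_k$. By \eqref{choice}, $\lfloor2^ie_i\rfloor$ takes at most $2^{i+4}$ values on $B_W$. So there are at most $2^{b(b+4)}$ classes of order $k$. As $|N_k|\leq b$, the set $N_k$ together with the centres has at most $t=2^{3b^2}$ elements. The net can be chosen with at most $5^t$ points, whence $|N_{k+1}|\leq6^t$. Since $4t\leq2^{2^b}$, \eqref{gap} gives
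$$3^{|N_{k+1}|}\leq2^{2^{4t}}\leq a_{k+1}.$$
This completes the recursion. We regard $B_W$ as the only class of order $0$, with centre $0\in N_1$.

If $u$ is the centre of a class of order $k\geq0$, then $u\in N_{k+1}$. By \eqref{choice}, $|e_i(u)|\leq24\delta_{N_{k+1}}(i)$ for all $i\in J_{k+1}\cup J_{k+2}\cup\ldots$. These indices exceed $3^{|N_{k+1}|}$, so Lemma \ref{tail} yields
\begin{equation}\label{future}
\n{(H_l\setminus H_k)e(u)}\leq24D\quad\mbox{for every }l\geq k.
\end{equation}
Thus the error at a centre is under control on all later blocks.

\medskip\noindent
{\it Step 2: The centres attached to a point.} Fix $w\in B_W$. Let $\Ca_k$ be the class of order $k$ containing $w$, and put $u_k=u(\Ca_k)$ and $\rho_k=\rho(\Ca_k)$. The classes $\Ca_k$ decrease, so $0=\rho_0\leq\rho_1\leq\ldots\leq1$.

On the earlier blocks, the error at $u_k$ is close to the error at $w$:
\begin{equation}\label{past}
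\n{H_k(e(w)-e(u_k))}\leq2.
\end{equation}
To see this, write $u_k$ as a convex combination $\sum_jt_jw_j$ of points of $\Ca_k$. By \eqref{defect}, $\n{e(u_k)-\sum_jt_je(w_j)}\leq1$. Moreover, $|e_i(w_j)-e_i(w)|\leq2^{-i}$ for $i\in H_k$, whence $\n{H_k(e(w_j)-e(w))}\leq1$ for each $j$.

Next, let $k\leq l$ and $R=\max\{\n{u_k},\n{u_l}\}$. Then $R\leq\min\{1,\rho_l+\eta\}$, and both $u_k$ and $u_l$ lie in $\conv\Ca_k$. Rescaling \eqref{uc} and using $R\leq1$, we obtain
$$\rho_k\leq\Bigl\|\frac{u_k+u_l}{2}\Bigr\|\leq R-c\n{u_k-u_l}^q\leq\rho_l+\eta-c\n{u_k-u_l}^q.$$
As $2\eta=c\e^q$, it follows that
\begin{equation}\label{close}
\n{u_k-u_l}\leq\e\quad\mbox{whenever }\lfloor\rho_k/\eta\rfloor=\lfloor\rho_l/\eta\rfloor.
\end{equation}

\medskip\noindent
{\it Step 3: The estimate.} Fix $s\geq1$ and put
$$\Delta=\sup_{w\in B_W}\n{H_se(w)}.$$
This number is finite, by \eqref{choice} and because $H_s$ is finite.

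Let $w\in B_W$ and keep the notation of Step 2. Divide $\{0,1,\ldots,s\}$ into the intervals on which $\lfloor\rho_k/\eta\rfloor$ is constant; there are at most $1/\eta+1$ of them. To such an interval $[k,l]$ we attach the set $S=H_l\setminus H_k$ and, if $k\geq1$, also the set $J_k$. In this way $H_s$ is partitioned into at most $m$ sets.

For a set of the second kind, \eqref{choice} and Lemma \ref{max} give $\n{J_ke(w)}\leq6D^2$. For a set $S$ of the first kind, write
$$e(w)=\bigl[e(w)-e(u_l)\bigr]+\bigl[e(u_l)-e(u_k)-e(u_l-u_k)\bigr]+e(u_k)+e(u_l-u_k),$$
and restrict to $S$. The first term has norm at most $2$, by \eqref{past}. The second has norm at most $1+\e\leq2$, by \eqref{defect} and \eqref{close}. The third has norm at most $24D$, by \eqref{future}. The fourth has norm at most $\e\Delta$, by \eqref{close} and homogeneity.

So the restriction of $e(w)$ to each set of the partition has norm at most $28D^2+\e\Delta$. These restrictions are disjointly supported, and Lemma \ref{max} together with \eqref{eps} gives
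$$\n{H_se(w)}\leq\gamma(m)(28D^2+\e\Delta)\leq28D^2\gamma(m)+\Delta/2.$$
Taking the supremum over $w$, we conclude that $\Delta\leq56D^2\gamma(m)$, independently of $s$.

\medskip\noindent
{\it Step 4: Conclusion.} Carry out the construction for each of the five families, and put $\ell_i=0$ for $i\leq16$. For $w\in B_W$, every initial segment of the sequence $e(w)$ then has norm at most $C=16+280D^2\gamma(m)$. Since the basis is boundedly complete, $e(w)\in X$ and $\n{e(w)}\leq C$. The map $L=f-e$ is linear in each coordinate and takes values in $X$, so it is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The space $T^\ast$ is reflexive, so its basis is boundedly complete. By Theorems \ref{facts}(iv) and \ref{main}, every zero-linear map $W\to T^\ast$ is trivial. Parts (i) and (ii) of Theorem \ref{facts} now give $\Ext(W,T^\ast)=0$ and the assertion about quasi-linear maps. Since $W^\ast$ is superreflexive too, we have $\Ext(W^\ast,T^\ast)=0$, and part (iii) yields $\Ext(T,W)=0$.
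\end{proof}

\begin{corollary}\label{ext}
Let $Y$ be a closed subspace of a Banach space $Z$.
\begin{itemize}
\item[{\rm (i)}] If $Z/Y$ is superreflexive, every operator $Y\to T^\ast$ extends to $Z$.
\item[{\rm (ii)}] If $Y$ is superreflexive, every operator $T\to Z/Y$ lifts to $Z$.
\item[{\rm (iii)}] If $Z=\ell_1$ and $Z/Y\simeq T$, every operator $Y\to\ell_2$ is absolutely summing.
\end{itemize}
\end{corollary}
\begin{proof}
In (i), the push-out of $0\to Y\to Z\to Z/Y\to0$ along the given operator splits by Theorem \ref{A}, and this provides the extension. In (ii) we use the pull-back instead. In (iii), the push-out splits because $\Ext(T,\ell_2)=0$. So the operator extends to $\ell_1$, and Grothendieck's theorem applies.
\end{proof}

\section{Approximation by differences of $\ell_1$-valued functions}
\noindent
In this section $M$ is a finite metric space and $V=\ell_1^N$. A map $m\colon M\times M\to V$ is {\it antisymmetric} if $m(y,x)=-m(x,y)$. For $g\colon M\to V$ we write $\partial g(x,y)=g(y)-g(x)$.

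\begin{proposition}\label{cochain}
For every $0<\alpha<1/2$ there is a constant $C_\alpha$, independent of $M$ and $N$, with the following property. If $m\colon M\times M\to V$ is antisymmetric and
\begin{equation}\label{triangle}
\n{m(x,y)+m(y,z)+m(z,x)}\leq(\diam\{x,y,z\})^\alpha\quad\mbox{for }x,y,z\in M,
\end{equation}
then there is $g\colon M\to V$ with $\n{m(x,y)-\partial g(x,y)}\leq C_\alpha d(x,y)^\alpha$ for all $x,y\in M$.
\end{proposition}

The idea of reducing oscillation by averaging along a Markov chain goes back to Ball \cite{Ba}. Lemma \ref{onescale} below is an analogue, for functions of two variables, of the metric Markov cotype inequality of \cite{MN}, which was recently established for $\ell_1$ in \cite{OA}. We claim no originality for the device of composing a $[0,1]$-valued martingale with a polynomial that is flat at both ends; we believe that it underlies \cite{OA} as well. The proofs below are self-contained.

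Let $\psi(s)=3s^2-2s^3$. For a real random variable $\xi$ on a finite probability space, put
$$\Phi(\xi)=\int_{\R}\bigl(\psi(\Prob(\xi>u))-\ind_{(-\infty,0)}(u)\bigr)\,du.$$
A change of variable shows that $\Phi(\xi+a)=\Phi(\xi)+a$ for $a\in\R$. Since $0\leq\psi(s)\leq3s$ and $1-\psi(s)=\psi(1-s)$ on $[0,1]$, we also have $|\Phi(\xi)|\leq3\E|\xi|$.

\begin{lemma}\label{mart}
Let $\mathscr{G}_0\subset\ldots\subset\mathscr{G}_t$ be a filtration, and let $\Phi_j$ be the value of $\Phi$ at the conditional distribution of $\xi$ given $\mathscr{G}_j$. Then
$$\sum_{j=1}^t\E|\Phi_j-\Phi_{j-1}|\leq9\sqrt{t}\,\E|\xi|.$$
\end{lemma}
\begin{proof}
Let $(S_j)$ be any martingale with values in $[0,1]$, and let $p=\E S_0$. Since $0\leq\psi'(s)\leq6s$, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{j=1}^t\E|\psi(S_j)-\psi(S_{j-1})|
&\leq6\Bigl(\sum_{j=1}^t\E\max\{S_j,S_{j-1}\}^2\Bigr)^{1/2}\Bigl(\sum_{j=1}^t\E(S_j-S_{j-1})^2\Bigr)^{1/2}\\
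&\leq6(2tp)^{1/2}(\E S_t^2)^{1/2}\leq9\sqrt{t}\,p.
\end{align*}
Apply this to $S_j=\Prob(\xi>u\,|\,\mathscr{G}_j)$ when $u\geq0$, and to $S_j=\Prob(\xi\leq u\,|\,\mathscr{G}_j)$ when $u<0$. In the latter case use $\psi(1-s)=1-\psi(s)$. Integrating over $u$ completes the proof.
\end{proof}

\begin{lemma}\label{onescale}
Let $G\subset M\times M$ be symmetric, let $m\colon M\times M\to V$ be antisymmetric, and let $t\in\N$. Suppose that
$$\Bigl\|\sum_{j=1}^lm(x_{j-1},x_j)\Bigr\|\leq B$$
whenever $l\leq t$ and all the pairs $(x_{j-1},x_j)$ lie in $G$. Then there is $g\colon M\to V$ such that $\n{g(x)}\leq3B$ for $x\in M$ and $\n{m(x,y)+\partial g(x,y)}\leq12B/\sqrt{t}$ for $(x,y)\in G$.
\end{lemma}
\begin{proof}
The functions $g$ with $\max_x\n{g(x)}\leq3B$ form a compact convex set. By the minimax theorem it is enough to find, for each probability $\pi$ on $G$, one such $g$ with
$$\int\n{m+\partial g}\,d\pi\leq12B/\sqrt{t}.$$
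The integrand is symmetric, so we may assume that $\pi$ is symmetric. Let $(Y_j)_{j=0}^t$ be the stationary Markov chain for which each pair $(Y_{j-1},Y_j)$ has distribution $\pi$.

For $0\leq k\leq t$, let $g_k(x)\in V$ be obtained by applying $\Phi$, coordinate by coordinate, to the distribution of $\sum_{j=1}^km(Y_{j-1},Y_j)$ given $Y_0=x$. Put $g_k(x)=0$ if $\Prob(Y_0=x)=0$. Then $g_0=0$ and $\n{g_k(x)}\leq3B$.

Consider $\xi=\sum_{j=1}^tm(Y_{j-1},Y_j)$ and $\mathscr{G}_j=\sigma(Y_0,\ldots,Y_j)$. By the Markov property and the translation property of $\Phi$, we have, coordinatewise,
$$\Phi_j=\sum_{i=1}^jm(Y_{i-1},Y_i)+g_{t-j}(Y_j).$$
Apply Lemma \ref{mart} to each coordinate and add the results. Since the norm of $V$ is the $\ell_1$-norm and the chain is stationary, we get
$$\sum_{k=0}^{t-1}\E\n{m(Y_0,Y_1)+g_k(Y_1)-g_{k+1}(Y_0)}\leq9\sqrt{t}\,B.$$
Let $g=\frac1t\sum_{k=0}^{t-1}g_k$. Then $\frac1t\sum_{k=0}^{t-1}g_{k+1}=g+g_t/t$, and therefore
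$$\E\n{m(Y_0,Y_1)+\partial g(Y_0,Y_1)}\leq\frac{9B}{\sqrt{t}}+\frac{3B}{t}\leq\frac{12B}{\sqrt{t}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{cochain}]
Fix an integer $t$ with $t^{1/2-\alpha}\geq24$, and put $r_k=t^{-k}\diam M$. We construct maps $m_k$, each differing from $m$ by a map of the form $\partial g$, such that
\begin{equation}\label{ind}
\n{m_k(x,y)}\leq tr_k^\alpha\quad\mbox{whenever }d(x,y)\leq r_k.
\end{equation}
Every such $m_k$ is antisymmetric and satisfies \eqref{triangle}. To begin, fix $o\in M$ and put $m_0(x,y)=m(o,x)+m(x,y)+m(y,o)$.

Given $m_k$, let $G=\{(x,y)\colon d(x,y)\leq r_{k+1}\}$. A path $x_0,\ldots,x_l$ in $G$ with $l\leq t$ has diameter at most $r_k$. Applying \eqref{triangle} to the triples $(x_0,x_{j-1},x_j)$, we get
$$\Bigl\|\sum_{j=1}^lm_k(x_{j-1},x_j)\Bigr\|\leq\n{m_k(x_0,x_l)}+tr_k^\alpha\leq2tr_k^\alpha.$$
Lemma \ref{onescale} provides $h_k\colon M\to V$ with $\max_x\n{h_k(x)}\leq6tr_k^\alpha$ such that $m_{k+1}=m_k+\partial h_k$ is bounded on $G$ by
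$$24\sqrt{t}\,r_k^\alpha=24t^{\alpha-1/2}\cdot tr_{k+1}^\alpha\leq tr_{k+1}^\alpha.$$
This is \eqref{ind} for $k+1$.

The series $\sum_kh_k$ converges, so the maps $m_k$ converge to $m-\partial g$ for some $g\colon M\to V$. If $r_{k+1}<d(x,y)\leq r_k$, then
$$\n{m(x,y)-\partial g(x,y)}\leq tr_k^\alpha+12t\sum_{j\geq k}r_j^\alpha\leq t^{1+\alpha}\Bigl(1+\frac{12}{1-t^{-\alpha}}\Bigr)d(x,y)^\alpha.\qedhere$$
\end{proof}

\section{Stability of vector measures with values in H\"older spaces}

\begin{proof}[Proof of Theorem \ref{B}]
(i): Let $\nu\colon\F\to\Lambda^\alpha(M)$ be $1$-additive. Assume first that $M$ and $\F$ are finite. We identify the additive functions on $\F$ with the elements of $V=\ell_1^N$, where $N$ is the number of atoms of $\F$. Then $\sup_A|\mu(A)|\leq\n{\mu}_1\leq2\sup_A|\mu(A)|$ for $\mu\in V$.

For $x\neq y$, the function $A\mapsto(\nu(A)(y)-\nu(A)(x))/d(x,y)^\alpha$ is $1$-additive. By Theorem \ref{KR}, there is $m(x,y)\in V$ with
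$$|\nu(A)(y)-\nu(A)(x)-m(x,y)(A)|\leq Kd(x,y)^\alpha\quad\mbox{for }A\in\F,$$
and we may choose $m$ to be antisymmetric. Adding these inequalities around a triangle shows that $m/(6K)$ satisfies \eqref{triangle}. Proposition \ref{cochain} yields $g\colon M\to V$ with
$$\n{m(x,y)-\partial g(x,y)}_1\leq6KC_\alpha d(x,y)^\alpha.$$
The formula $\mu(A)(x)=g(x)(A)-g(o)(A)$ defines an additive map $\mu\colon\F\to\Lambda^\alpha(M)$, and
$$\n{\nu(A)-\mu(A)}\leq V_\alpha:=K(1+6C_\alpha)\quad\mbox{for }A\in\F.$$

In the general case, apply this to each pair consisting of a finite subalgebra of $\F$ and a finite subset of $M$ containing $o$. For fixed $A$ and $x$, the resulting numbers $\mu(A)(x)$ lie within $V_\alpha d(x,o)^\alpha$ of $\nu(A)(x)$. Their limit along an ultrafilter refining the order filter on such pairs defines an additive map $\mu\colon\F\to\Lambda^\alpha(M)$ satisfying the same estimate.

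\smallskip
(ii): Let $M$ be finite and put $E=\Lambda^\alpha(M)$ and $\lambda=\lambda(E)$. Embed $E$ isometrically into some $\ell_\infty(\Gamma)$, and take a projection $P$ onto $E$ of norm at most $\lambda$. Then $P^\ast$ maps $E^\ast$ into the $L_1$-space $\ell_\infty(\Gamma)^\ast$, and $\n{x^\ast}\leq\n{P^\ast x^\ast}\leq\lambda\n{x^\ast}$. The evaluation functionals satisfy $\n{\delta_x-\delta_y}=d(x,y)^\alpha$. Hence $F(x)=P^\ast\delta_x$ defines an $L_1$-valued map with
$$d(x,y)^\alpha\leq\n{F(x)-F(y)}\leq\lambda d(x,y)^\alpha.$$

Now let $M$ run through a family of $3$-regular expander graphs with their path metrics. For an $L_1$-valued map on such a graph, the average of $\n{F(x)-F(y)}$ over all pairs is at most a fixed multiple of its average over the edges (see \cite{LLR}). The second average is at most $\lambda$. Since the degree is bounded, at least half of all pairs in a large graph of the family are at distance at least a fixed multiple of $\log|M|$. Therefore $\lambda\geq c_\alpha(\log|M|)^\alpha$. As $\dim E=|M|-1$ and $v(E)\leq V_\alpha$, the proof is complete.
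\end{proof}

Every finite metric space embeds isometrically into $c_0$. So the last argument also shows that the dual of $\Lambda^\alpha(c_0)$ does not embed isomorphically into any $L_1$-space. Hence $\Lambda^\alpha(c_0)$ has the $\SVM$ property, but it is not an $\mathscr{L}_\infty$-space and its bidual is not injective; compare Problems (2), (3) and (5) of \cite{Ko}.

A quotient map with superreflexive kernel has a uniformly continuous section on the unit ball (see \cite[Chapter 1]{BL}). Proposition \ref{cochain} gives the same conclusion for the kernel $L_1$.

\begin{corollary}
Let $Y$ be a subspace of a Banach space $Z$, isometric to an $L_1$-space, and let $0<\alpha<1/2$. Then every $\alpha$-H\"older map from a metric space into $Z/Y$ lifts to an $\alpha$-H\"older map into $Z$. In particular, the quotient map has an $\alpha$-H\"older section on $B_{Z/Y}$.
\end{corollary}
\begin{proof}
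Let $F\colon M\to Z/Y$ have H\"older constant at most $1$, and let $z\colon M\to Z$ be an arbitrary lifting. Choose an antisymmetric $m\colon M\times M\to Y$ with $\n{\partial z(x,y)-m(x,y)}\leq2d(x,y)^\alpha$. Then $m/6$ satisfies \eqref{triangle}.

On a finite subset of $M$ containing a fixed point $o$, approximate the values $m(x,y)$ within $d(x,y)^\alpha$ by simple functions, keeping antisymmetry. These lie in an isometric copy of some $\ell_1^N$. Proposition \ref{cochain} gives a $Y$-valued function $g$ on that subset, with $g(o)=0$ and
$$\n{m(x,y)-\partial g(x,y)}\leq(9C_\alpha+1)d(x,y)^\alpha.$$
Take a pointwise weak$^\ast$ limit in $Y^{\ast\ast}$ over the finite subsets, and compose it with a norm-one projection $Y^{\ast\ast}\to Y$. We obtain $g\colon M\to Y$ satisfying the same inequality on all of $M$. The map $z-g$ is the required lifting.
\end{proof}

\section{Final remarks}
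\noindent
The results above leave several questions open.
\begin{enumerate}
\item Is there an infinite-dimensional reflexive space $X$ with $\Ext(c_0,X)=0$? This is part of Problem (4) in \cite{Ko}. Our proof of Theorem \ref{main} does not apply to the domain $c_0$, since there the centres in Step 2 may make arbitrarily many large jumps. Theorem \ref{A} does show that a negative answer cannot be obtained by pulling back a non-trivial twisted sum with a superreflexive quotient: for $X=T^\ast$ there is none.

\item Does $\Ext(W,T^\ast)=0$ hold for every space $W$ of non-trivial type?

\item For which metric spaces $M$, and which exponents $\alpha\geq1/2$, does $\Lambda^\alpha(M)$ have the $\SVM$ property?

\item How large can $\lambda(E)$ be for an $n$-dimensional space $E$ with $v(E)$ bounded? Theorem \ref{B} gives a power of $\log n$. Can it be a power of $n$?
\end{enumerate}

\end{document}
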